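\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\bC}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}

\begin{document}

\title[Supercritical McKean--Vlasov SDEs: a short proof]{A short proof of well-posedness for supercritical McKean--Vlasov SDEs with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the McKean--Vlasov equation
\[
\dif X_t=b(t,X_t,\mu_t)\,\dif t+\dif L_t,
\]
where $b$ is $\beta$-H\"older and $L$ is any symmetric non-degenerate $\alpha$-stable process with $\alpha\in(0,1)$. Hao, Ren and Wu showed that it is weakly well-posed for $\beta>1-\alpha$ and strongly well-posed for $\beta>1-\alpha/2$. We give a short, self-contained proof. It rests on one resolvent estimate, obtained by comparing trajectories and summing a telescoping series. This estimate uses only the scaling of $L$ and the fact that $L_1$ has a density. No Littlewood--Paley theory, heat kernel bound or earlier uniqueness theorem is needed. Their four convergence results for particle and Euler approximations also follow.
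\end{abstract}

\maketitle

\section{Introduction}

A distribution-dependent SDE (DDSDE), or McKean--Vlasov SDE, has coefficients that involve the law of its own solution. We study
\begin{equation}\label{MV}
\dif X_t=b(t,X_t,\mu_t)\,\dif t+\dif L_t,\qquad t\in[0,T],
\end{equation}
in $\R^d$. Here $\mu_t$ is the law of $X_t$, and $L$ is a symmetric $\alpha$-stable process, $\alpha\in(0,1)$, with L\'evy measure and generator
\[
\nu(A)=\int_0^\infty\!\!\int_{\mathbb S^{d-1}}\mathbf 1_A(r\theta)\,\Sigma(\dif\theta)\,\frac{\dif r}{r^{1+\alpha}},\qquad
\sL g(x)=\int_{\R^d}\big(g(x+z)-g(x)\big)\nu(\dif z),
\]
where $\Sigma$ is a finite symmetric measure on the sphere. Our aim is to prove the well-posedness theorem of Hao, Ren and Wu \cite{HRW24} by elementary means.

\subsection{Motivation}

The model case is $b(t,x,\mu)=(K*\mu)(x)$. Equation \eqref{MV} then describes one particle, as $N\to\infty$, in the system
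\begin{equation}\label{PS}
\dif X^{N,j}_t=\frac1N\sum_{i=1}^NK(X^{N,j}_t-X^{N,i}_t)\,\dif t+\dif L^j_t,\qquad 1\le j\le N,
\end{equation}
driven by independent copies $L^j$ of $L$. For $N\ge2$ the L\'evy measure of $(L^1,\dots,L^N)$ is singular, even if $L$ is isotropic. One therefore wants an argument that is insensitive to the shape of $\Sigma$.

\subsection{Problem statement: supercriticality}

In time $r^\alpha$ the noise travels a distance of order $r$. A bounded drift travels $r^\alpha$, which is much larger for small $r$ because $\alpha<1$. So the drift is not a perturbation of the noise. However, the \emph{oscillation} of a $\beta$-H\"older drift over a ball of radius $r$ contributes only $r^{\alpha+\beta}$, which is negligible when $\alpha+\beta>1$. When $\alpha+\beta<1$, uniqueness can fail \cite{TTW74}.

The difficulty is to turn this count into a gradient estimate. The kernel of a general stable process has heavy tails, and the weighted integrals of its gradient that appear in Duhamel's formula may diverge unless $\beta<\alpha$. This forces $\alpha>1/2$; see \cite{CMP20}. We avoid the problem by applying the count to a \emph{bounded} function, a second difference of the resolvent. Errors then only need to be small in probability.

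\subsection{Related works and our contributions}

\subsubsection{Distribution-free equations}
Priola \cite{Pr12} proved pathwise uniqueness for $\alpha\ge1$ by Zvonkin's transform \cite{Zv74}. Chen, Zhang and Zhao \cite{CZZ21} reached all $\alpha\in(0,1)$ through $L^p$ energy estimates for dyadic blocks. H\"older estimates for the Kolmogorov equation appear in \cite{Si12,CMP20,Zh21,SX23}.

The shortest proof we know for general $\Sigma$ is the recent one of Li and Zhao \cite{LZ26}. They split each dyadic block into cones, restrict the pieces to lines, and prove a maximum principle for band-limited functions by compactness and analyticity. They also point out that the frequency-localized maximum principle used in \cite{SX23} does not apply directly to general anisotropic $\Sigma$. That principle is quoted as Lemma 3.3 in \cite{HRW24}.

\subsubsection{DDSDEs}
Parts of the supercritical range were treated in \cite{FKM21,DH24}, and the whole range in \cite{HRW24}. The proof in \cite{HRW24} combines the well-posedness theorem of \cite{CZZ21} with a new Besov estimate that is singular in time, followed by a Volterra inequality and Picard iteration. For isotropic noise and convolution drifts, Hao \cite{Ha25} later obtained strong well-posedness for all $\beta>1-\alpha$.

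\medskip\noindent
{\bf Contribution:} We make two simplifications.
\begin{enumerate}[(1)]
\item We prove the Schauder estimate (Theorem \ref{thm:res}) from two lemmas of a few lines each, with no frequency decomposition and no maximum principle. The estimate itself is known \cite{LZ26}; the proof is what we contribute.
\item We compare marginal laws in a norm integrated in time. The resolvent estimate then handles the dependence on the law as well. The time-singular estimate, the Volterra inequality and the Picard iteration all disappear, and the distribution-free theorem becomes a special case instead of an input.
\end{enumerate}
Beyond this we use only textbook facts: smooth ODEs and the Markov property, It\^o's formula, the inequalities of Doob and Gronwall, and the theorems of Prokhorov and Skorokhod.

Several ideas are borrowed. Centering on the flow of the drift is used in \cite{Si12,Ku19,CMP20}. Testing finite differences against a short-time approximation of the solution is the method of \cite{DF13} for densities, and absorbing the top seminorm is classical in Schauder theory \cite{Sim97}. Comparing marginals through a backward equation in a dual H\"older norm follows \cite{HRW24}; the norm appears in \cite{FKM21}. The Zvonkin step follows \cite{Pr12}. The compactness argument for particles follows \cite{Sz91}, and the induction along the Euler grid follows \cite{Zh19,HRW24}.

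\subsection{Main results}

The assumptions are those of \cite{HRW24}.

\medskip\noindent
{\bf (ND)} $\int_{\mathbb S^{d-1}}|\theta\cdot\theta_0|\,\Sigma(\dif\theta)>0$ for every $\theta_0\in\mathbb S^{d-1}$.

\medskip\noindent
{\bf (H)} The map $b:\R_+\times\R^d\times\cP(\R^d)\to\R^d$ is Borel, and for some $c_0\ge1$ and all $t,x,\mu,\mu'$,
\[
\|b(t,\cdot,\mu)\|_{\bC^\beta}\le c_0,\qquad |b(t,x,\mu)-b(t,x,\mu')|\le c_0\|\mu-\mu'\|_{\beta,\var}.
\]
Here $\|\varphi\|_{\bC^\beta}:=\|\varphi\|_\infty+[\varphi]_\beta$, where $[\cdot]_\beta$ is the H\"older seminorm. For a finite signed measure $m$ we set $\|m\|_{\beta,\var}:=\sup\{|m(\varphi)|:\|\varphi\|_{\bC^\beta}\le1\}$.

\subsubsection{Well-posedness}
A \emph{weak solution} is a stochastic basis carrying the stable process $L$ and an adapted c\`adl\`ag process $X$ that satisfies \eqref{MV}. A \emph{strong solution} is such an $X$ for a prescribed basis, noise and initial value. Let $\mathbb D_T$ be the Skorokhod space $D([0,T];\R^d)$, with coordinate process $w$. A \emph{martingale solution} is a law $\mathbb P$ on $\mathbb D_T$, with marginals $\mu_t$, under which
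\[
g(w_t)-g(w_0)-\int_0^t\big(\sL g(w_s)+b(s,w_s,\mu_s)\cdot\nabla g(w_s)\big)\dif s
\]
is a martingale in the natural filtration for every $g\in C^2_c(\R^d)$.

\begin{theorem}[Well-posedness; {\cite[Theorem 1.3]{HRW24}}]\label{thm:well}
Let $\alpha\in(0,1)$, $\beta\in(1-\alpha,1)$ and $T>0$, and assume {\bf (ND)} and {\bf (H)}. For every initial law $\mu_0\in\cP(\R^d)$, equation \eqref{MV} has a weak solution, unique in law, and exactly one martingale solution. If $\beta>1-\alpha/2$, then pathwise uniqueness holds and there is a unique strong solution. It is adapted to the completed filtration generated by $X_0$ and $L$.
\end{theorem}

By uniqueness the solutions for different $T$ are consistent, so the same statement holds on $\R_+$.

\subsubsection{Numerical approximations}
For $h\in(0,1)$ let $\pi_h(t):=[t/h]h$. The Euler scheme for \eqref{MV} is the explicit recursion
\begin{equation}\label{ES}
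X^h_t=X_0+\int_0^tb\big(s,X^h_{\pi_h(s)},\mu^h_{\pi_h(s)}\big)\dif s+L_t,\qquad \mu^h_t:=\text{law of }X^h_t.
\end{equation}
Now let $b=K*\mu$ with $K\in\bC^\beta$, so that {\bf (H)} holds with $c_0=1\vee\|K\|_{\bC^\beta}$. System \eqref{PS} is an equation of type \eqref{MV} in $\R^{Nd}$ whose drift does not depend on the law. Its drift satisfies {\bf (H)} and its noise satisfies {\bf (ND)}, so Theorem \ref{thm:well} applies to it. We write $(X^{N,j,h})_{j\le N}$ for its Euler scheme, and $X^j$, $X^{j,h}$ for the solutions of \eqref{MV}, \eqref{ES} driven by $L^j$.

\begin{theorem}[Approximations; {\cite[Theorems 1.4--1.6]{HRW24}}]\label{thm:app}
Assume {\bf (ND)}, and let $K\in\bC^\beta$ with $\beta\in(1-\alpha,1)$. The following limits hold in law for each $t\in[0,T]$.
\begin{enumerate}[\bf i)]
\item If the initial values in \eqref{PS} are exchangeable and the law of the first $k$ of them tends to $\mu_0^{\otimes k}$ for every $k$, then $(X^{N,1}_t,\dots,X^{N,k}_t)\to\mu_t^{\otimes k}$ as $N\to\infty$.
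\item $X^h_t\to X_t$ as $h\to0$.
\item For i.i.d.\ initial values of law $\mu_0$ and fixed $h$, $X^{N,j,h}_t\to X^{j,h}_t$ as $N\to\infty$.
\item For i.i.d.\ initial values of law $\mu_0$ and fixed $N$, $X^{N,j,h}_t\to X^{N,j}_t$ as $h\to0$.
\end{enumerate}
Suppose moreover that $\beta>1-\alpha/2$, that the initial values are i.i.d., and that the processes being compared share their initial values and noises. Then, for every $p>0$, the quantity $\E\sup_{t\le T}|\cdot|^p$ tends to zero for each of
\[
X^{N,j}-X^j,\qquad X^h-X,\qquad X^{N,j,h}-X^{j,h},\qquad X^{N,j,h}-X^{N,j},
\]
in the respective limits and uniformly in $j\le N$.
\end{theorem}

These are all the main theorems of \cite{HRW24}. We do not reprove the time-singular estimate or the convergence rates found in the body of that paper (Theorems 3.1 and 4.3 there), and we do not use them.

\subsection*{Structure of the paper}
Section \ref{sec:pre} collects elementary facts. Section \ref{sec:pde} proves the resolvent estimate, and Section \ref{sec:well} deduces Theorem \ref{thm:well}. Section \ref{sec:chaos} is needed only for Theorem \ref{thm:app}.

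\subsection*{Conventions and notations}
Throughout,
\[
\gamma:=\alpha+\beta-1\in(0,1),\qquad D_vg(x):=g(x+v)-g(x),\qquad D^2_v:=D_vD_v.
\]
The class $C^k_b$ consists of the functions with bounded continuous derivatives of orders $0,\dots,k$. Matrices carry the operator norm. A stable process on a stochastic basis is adapted and has increments independent of the past. Filtrations are augmented in the usual way when needed.

\section{Preliminary}\label{sec:pre}

\subsection{H\"older norms and differences}

For $g\in C^2_b(\R^d)$, $v,v'\in\R^d$ and $\delta>0$, the mean value theorem gives
\begin{gather}
\|D_{v'}D_vg\|_\infty\le[\nabla g]_\gamma|v||v'|^\gamma,\qquad \|\nabla D_v^2g\|_\infty\le2[\nabla g]_\gamma|v|^\gamma,\label{diff}\\
\|\nabla g\|_\infty\le\delta^\gamma[\nabla g]_\gamma+2\delta^{-1}\|g\|_\infty.\label{interp}
\end{gather}
We also need the classical converse of \eqref{diff} (see \cite[Chapter V]{St70}):
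\begin{equation}\label{zyg}
[\nabla g]_\gamma\le c_\gamma S,\qquad S:=\sup_{v\ne0}|v|^{-1-\gamma}\|D^2_vg\|_\infty.
\end{equation}
To check it, iterate the identity $D_vg-2D_{v/2}g=D^2_{v/2}g$. This yields
\[
\rho(x,v):=D_vg(x)-v\cdot\nabla g(x)=\sum_{j\ge0}2^jD^2_{v/2^{j+1}}g(x),
\]
so $|\rho(x,v)|\le S|v|^{1+\gamma}/(1-2^{-\gamma})$. Then take the supremum over $|v'|=|v|$ in
\[
v'\cdot D_v\nabla g(x)=\rho(x,v+v')-\rho(x,v)-\rho(x+v,v').
\]

\subsection{The noise and the metric}

We have $\E\e^{i\xi\cdot L_t}=\e^{-t\psi(\xi)}$, where $\psi(\xi)$ is a positive constant times $\int|\xi\cdot\theta|^\alpha\Sigma(\dif\theta)$. Hence $(L_{r^\alpha t})_{t\ge0}$ has the law of $(rL_t)_{t\ge0}$. By {\bf (ND)} and compactness of the sphere, $\psi(\xi)\ge c|\xi|^\alpha$ with $c>0$. So $\e^{-\psi}$ is integrable and $L_1$ has a density $p_1$. Translations are continuous in $L^1$, so
\begin{equation}\label{kappa}
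\kappa(\delta):=\sup_{|z|\le\delta}\|p_1(\cdot-z)-p_1\|_{L^1}\longrightarrow0\qquad(\delta\to0).
\end{equation}
We write $L^*_t:=\sup_{s\le t}|L_s|$.

If $U,U'$ have laws $\mu,\mu'$, then
\begin{equation}\label{metric}
\|\mu-\mu'\|_{\beta,\var}\le\E\big[2\wedge|U-U'|^\beta\big].
\end{equation}
If $Y-L$ has $c$-Lipschitz paths and $|t-t'|\le h$, then
\begin{equation}\label{modulus}
\E\big[2\wedge|Y_t-Y_{t'}|^\beta\big]\le\varpi_c(h):=\E\big[2\wedge(ch+L^*_h)^\beta\big]\longrightarrow0\qquad(h\to0).
\end{equation}

\section{Regularity of supercritical PDEs}\label{sec:pde}

Let $B:\R\times\R^d\to\R^d$ and $f:\R\times\R^d\to\R$ belong to $C_b^\infty$. Assume that $f(t,\cdot)=0$ for large $t$, and that
\[
\sup_t\|B(t,\cdot)\|_{\bC^\beta}\le c_0,\qquad\sup_t\|f(t,\cdot)\|_{\bC^\beta}\le1.
\]
For $\lambda>0$, $s\ge0$ and $x\in\R^d$, define
\[
X^{s,x}_t=x+\int_0^tB(s+q,X^{s,x}_q)\,\dif q+L_t,\qquad
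u(s,x):=\E\int_0^\infty\e^{-\lambda t}f(s+t,X^{s,x}_t)\,\dif t.
\]
The process $X^{s,x}-L$ solves an ODE. Its derivatives in $(s,x)$ therefore have deterministic bounds on bounded time intervals, and $u\in C^2_b(\R_+\times\R^d)$. Also $\|u\|_\infty\le1/\lambda$. By the Markov property, for every $\tau>0$,
\begin{equation}\label{markov}
u(s,x)=\E\int_0^\tau\e^{-\lambda t}f(s+t,X^{s,x}_t)\,\dif t+\e^{-\lambda\tau}\,\E u(s+\tau,X^{s,x}_\tau).
\end{equation}
Applying It\^o's formula to the last term, dividing by $\tau$ and letting $\tau\to0$, we obtain
\begin{equation}\label{PDE}
\partial_su+\sL u+B\cdot\nabla u=\lambda u-f.
\end{equation}

\begin{theorem}[Resolvent estimate]\label{thm:res}
There are $\lambda>0$ and $c_1>0$, depending only on $\beta$, $c_0$ and the law of $L$, such that
\[
G:=\sup_{s\ge0}\|\nabla u(s,\cdot)\|_\infty\le\frac1{2c_0},\qquad H:=\sup_{s\ge0}\,[\nabla u(s,\cdot)]_\gamma\le c_1.
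\]
\end{theorem}

The proof uses two lemmas. The first says that the drift has almost the same effect on two nearby paths.

\begin{lemma}\label{lem:path}
Let $r>0$ satisfy $c_0r^\gamma\le1/2$. Suppose that bounded measurable paths on $[0,r^\alpha]$ satisfy
\[
y_t=\ell_t+\int_0^tB(s+q,y_q)\,\dif q,\qquad y'_t=\ell'_t+\int_0^tB(s+q,y'_q)\,\dif q.
\]
Then, with supremum norms over $[0,r^\alpha]$,
\[
\|(y-\ell)-(y'-\ell')\|_\infty\le2c_0r^\gamma\big(r+\|\ell-\ell'\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Call the left side $e$ and put $\varrho:=\|\ell-\ell'\|_\infty$. Since $a^\beta\le r^{\beta-1}(r+a)$ for $a\ge0$,
\[
e\le c_0r^\alpha(e+\varrho)^\beta\le c_0r^\gamma(r+e+\varrho)\le\tfrac12e+c_0r^\gamma(r+\varrho).\qedhere
\]
\end{proof}

The second says that noise of size $r$ averages out second differences of step much smaller than $r$.

\begin{lemma}\label{lem:avg}
For $g\in C^2_b(\R^d)$, $y,v\in\R^d$, $r>0$ and $n\in\mathbb N$,
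\[
\big|\E D^2_vg(y+rL_1)\big|\le[\nabla g]_\gamma|v|^{1+\gamma}\big(n^{\gamma-1}+\kappa(n|v|/r)\big).
\]
\end{lemma}

\begin{proof}
The average of $n$ translates of $D_v^2g$ telescopes:
\[
\frac1n\sum_{k=0}^{n-1}D^2_vg(\cdot+kv)=\frac1nD_{nv}D_vg.
\]
By \eqref{diff} it is bounded by $[\nabla g]_\gamma|v|^{1+\gamma}n^{\gamma-1}$. By \eqref{kappa}, replacing $y$ by $y+kv$ changes $\E D^2_vg(y+rL_1)$ by at most $\|D^2_vg\|_\infty\,\kappa(n|v|/r)$. Finally, $\|D^2_vg\|_\infty\le[\nabla g]_\gamma|v|^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Both $G$ and $H$ are finite because $u\in C^2_b$. Let $\eps\le1/2$ and $c_0r^\gamma\le1/2$. We estimate $D^2_vu(s,x)$ for $|v|=\eps r$ by running \eqref{markov} for the time $\tau:=r^\alpha$. Put $W:=D^2_vu(s+\tau,\cdot)$.

\medskip\noindent
{\bf (Step 1)} \emph{Three trajectories stay almost equally spaced.}
Let $X^{(j)}:=X^{s,x+jv}$ for $j=0,1,2$. Since $2|v|\le r$, Lemma \ref{lem:path} gives
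\[
\sup_{t\le\tau}|X^{(j)}_t-X^{(0)}_t-jv|\le4c_0r^{1+\gamma}\le2r.
\]
In particular $|X^{(j)}_t-X^{(0)}_t|\le3r$. Take the second difference of \eqref{markov} in $x$. The integral contributes at most $3\tau(3r)^\beta\le9r^{1+\gamma}$. In the last term, replacing $X^{(j)}_\tau$ by $X^{(0)}_\tau+jv$ costs at most $12c_0Gr^{1+\gamma}$ in total. Hence
\begin{equation}\label{step1}
|D^2_vu(s,x)|\le(9+12c_0G)\,r^{1+\gamma}+\big|\E W(X^{(0)}_\tau)\big|.
\end{equation}

\medskip\noindent
{\bf (Step 2)} \emph{One trajectory is almost a deterministic curve plus the noise.}
Let $\theta_t=x+\int_0^tB(s+q,\theta_q)\,\dif q$. Lemma \ref{lem:path}, with $\ell=x+L$ and $\ell'=x$, gives
\[
|X^{(0)}_\tau-\theta_\tau-L_\tau|\le2c_0r^\gamma(r+L^*_\tau).
\]
By \eqref{diff},
\[
|W(y)-W(y')|\le2H|v|^{1+\gamma}\Big(1\wedge\frac{|y-y'|}{|v|}\Big).
\]
By scaling, $(L_\tau,L^*_\tau)$ has the law of $(rL_1,rL^*_1)$. So we may replace $X^{(0)}_\tau$ by $\theta_\tau+L_\tau$ and apply Lemma \ref{lem:avg}, which gives
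\begin{equation}\label{step2}
\big|\E W(X^{(0)}_\tau)\big|\le H|v|^{1+\gamma}\Big(n^{\gamma-1}+\kappa(n\eps)+2\E\big[1\wedge2c_0\eps^{-1}r^\gamma(1+L^*_1)\big]\Big).
\end{equation}

\medskip\noindent
{\bf (Step 3)} \emph{Absorption.}
Choose $n$ large, then $\eps$ small, and then $r_0$ small, so that for all $r\le r_0$ we have $c_0r^\gamma\le1/2$ and the bracket in \eqref{step2} is at most $1/(2c_\gamma)$. The last choice is possible by dominated convergence. For $|v|\le\eps r_0$, \eqref{step1} and \eqref{step2} give
\[
|v|^{-1-\gamma}|D^2_vu(s,x)|\le\eps^{-1-\gamma}(9+12c_0G)+\frac H{2c_\gamma}.
\]
For $|v|>\eps r_0$ the left side is at most $2G(\eps r_0)^{-\gamma}$. Therefore \eqref{zyg} yields $H\le\frac12H+\frac12c(1+G)$, that is,
\[
H\le c(1+G),
\]
where $c$ depends only on $\beta$, $c_0$ and the law of $L$, and not on $\lambda$. By \eqref{interp},
\[
G\le c\delta^\gamma(1+G)+\frac2{\lambda\delta}.
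\]
Choose $\delta$ with $c\delta^\gamma=1/(8c_0)$, and take $\lambda=16c_0/\delta$. Then $G\le\frac18G+\frac1{4c_0}$. Hence $G\le1/(2c_0)$ and $H\le2c$.
\end{proof}

\section{Well-posedness and Euler's scheme}\label{sec:well}

From now on $\lambda$ is the constant of Theorem \ref{thm:res}.

\subsection{Stability for distribution-free drifts}

Let $B:[0,T]\times\R^d\to\R^d$ be Borel, with $\|B(t,\cdot)\|_{\bC^\beta}\le c_0$. We say that an adapted process $Y$ has \emph{defect} $R$ relative to $B$ if $R$ is bounded and progressive and
\[
Y_t=Y_0+\int_0^t\big(B(s,Y_s)+R_s\big)\dif s+L_t.
\]

\begin{theorem}[Stability]\label{thm:stab}
Let $Y,Y'$ have defects $R,R'$ relative to $B$.
\begin{enumerate}[\rm(i)]
\item The two stochastic bases may differ. Let $s\in[0,T)$, and let $\zeta,\zeta'$ be $[0,1]$-valued random variables, measurable at time $s$, such that $(\zeta,Y_s)$ and $(\zeta',Y'_s)$ have the same law. Put $m_t(\varphi):=\E[\zeta\varphi(Y_t)]-\E[\zeta'\varphi(Y'_t)]$. Then $t\mapsto m_t$ is continuous for $\|\cdot\|_{\beta,\var}$, and
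\[
\int_s^T\e^{-\lambda t}\|m_t\|_{\beta,\var}\,\dif t\le\frac1{2c_0}\int_s^T\e^{-\lambda t}\big(\E|R_t|+\E|R'_t|\big)\dif t.
\]
\item Let $\beta>1-\alpha/2$, and suppose that $Y,Y'$ have the same basis, noise and initial value. Then
\[
\E\sup_{t\le T}|Y_t-Y'_t|^2\le C\int_0^T\E\big(|R_t|^2+|R'_t|^2\big)\dif t,
\]
where $C$ depends only on $T$, $\beta$, $c_0$ and the law of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $B$ by zero in time and mollify it in $(t,x)$. The mollifications $B_n$ obey the same bound $c_0$. For almost every $t$ they converge to $B(t,x)$ at every $x$, by Lebesgue's differentiation theorem at rational $x$ and equicontinuity in $x$. The defects relative to $B_n$ thus converge boundedly and almost everywhere to $R,R'$. Since the constants do not depend on $n$, we may assume that $B\in C_b^\infty$ and that $B$ vanishes for large $t$.

Let $f,u$ be as in Section \ref{sec:pde}, and let $\widetilde{\mathcal N}$ be the compensated jump measure of $L$. It\^o's formula and \eqref{PDE} give
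\begin{equation}\label{ito}
\dif u(t,Y_t)=(\lambda u-f+R_t\cdot\nabla u)(t,Y_t)\,\dif t+\dif M_t,
\end{equation}
where $M_t:=\int_0^t\int D_zu(q,Y_{q-})\,\widetilde{\mathcal N}(\dif q,\dif z)$ is a square-integrable martingale. The same holds for $Y'$, with a martingale $M'$.

\medskip\noindent
(i) Let $f$ vanish for $t\ge T$, so that $u(T,\cdot)=0$. By \eqref{ito},
\[
\E\Big[\zeta\int_s^T\e^{-\lambda t}f(t,Y_t)\,\dif t\Big]=\e^{-\lambda s}\,\E[\zeta u(s,Y_s)]+\E\Big[\zeta\int_s^T\e^{-\lambda t}R_t\cdot\nabla u(t,Y_t)\,\dif t\Big].
\]
Subtract the same identity for $Y'$. The terms at time $s$ cancel, and Theorem \ref{thm:res} gives
\[
\int_s^T\e^{-\lambda t}m_t\big(f(t,\cdot)\big)\dif t\le\frac1{2c_0}\int_s^T\e^{-\lambda t}\big(\E|R_t|+\E|R'_t|\big)\dif t.
\]
It remains to choose $f$. By \eqref{modulus}, $t\mapsto m_t$ is uniformly continuous. Given $\eps>0$, cut $[s,T]$ into finitely many intervals $I_k$ on which $m_t$ oscillates by at most $\eps$. Mollification does not increase the $\bC^\beta$ norm, so there are $\varphi_k\in C^\infty_b$ with $\|\varphi_k\|_{\bC^\beta}\le1$ and $m_t(\varphi_k)\ge\|m_t\|_{\beta,\var}-3\eps$ on $I_k$. Take $f(t,x)=\sum_kg_k(t)\varphi_k(x)$, with smooth $0\le g_k\le1$ supported in the interior of $I_k$. Let $g_k\to\mathbf 1_{I_k}$ almost everywhere, and then let $\eps\to0$.

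\medskip\noindent
(ii) Take the vector-valued source $f=B$. Theorem \ref{thm:res}, applied to $e\cdot B/c_0$ for each unit vector $e$, gives $\|\nabla u\|_\infty\le1/2$ and $[\nabla u(t,\cdot)]_\gamma\le c_0c_1$. Add \eqref{ito} to the equation for $Y$; the drift $B$ cancels. Subtract the corresponding identity for $Y'$; the noise $L$ cancels. With $Z:=Y-Y'$ we find
\[
\tfrac12|Z_t|\le\tfrac\lambda2\int_0^t|Z_q|\,\dif q+\tfrac32\int_0^t\big(|R_q|+|R'_q|\big)\dif q+|M_t-M'_t|.
\]
Since $\|\nabla D_zu\|_\infty\le1\wedge c_0c_1|z|^\gamma$, Doob's inequality and the It\^o isometry give
\[
\E\sup_{q\le t}|M_q-M'_q|^2\le4\int_{\R^d}\big(1\wedge c_0c_1|z|^\gamma\big)^2\nu(\dif z)\int_0^t\E|Z_q|^2\,\dif q.
\]
The integral in $z$ is finite because $2\gamma>\alpha$, which is the condition $\beta>1-\alpha/2$. As $Z$ is bounded, Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Weak and strong solutions}

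For existence we use a routine compactness argument, stated so that it also serves in Section \ref{sec:chaos}. Let $\mathbb A$ be the set of $c_0$-Lipschitz paths $[0,T]\to\R^d$ starting at $0$; it is compact in the uniform norm. Let $\mathbb X:=\R^d\times\mathbb A\times\mathbb D_T$, with coordinates $(y,a,\ell)$. Put $x_t:=y+a_t+\ell_t$, and for $Q\in\cP(\mathbb X)$ let $Q_t$ be the law of $x_t$ under $Q$. Consider the conditions
\begin{enumerate}[(a)]
\item under $Q$, $y$ has law $\mu_0$ and $\ell$ has the law of $L$;
\item $\Delta(Q):=\E^Q\sup_{t\le T}\big|a_t-\int_0^tb(s,x_s,Q_s)\,\dif s\big|=0$;
\item $\Gamma(Q):=\E^Q\big[\e^{iV}\big(\e^{i\xi\cdot(\ell_t-\ell_s)}-\e^{-(t-s)\psi(\xi)}\big)\big]=0$ for every $\Gamma$ of this form.
\end{enumerate}
In (c), $s<t$ and $\xi$ are rational, and $V$ is a rational linear combination of the components of $y$, $a_q$ and $\ell_q$ at rational times $q\le s$. So (c) is a countable list of conditions. Under (a), $\ell$ has no fixed discontinuities, and (c) says that its increments are independent of the past of $(y,a,\ell)$. Thus (a)--(c) hold exactly when $Q$ is the law of $(X_0,X-X_0-L,L)$ for a weak solution with initial law $\mu_0$.

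\begin{lemma}\label{lem:closed}
If $Q^n\to Q$ weakly and $Q$ satisfies {\rm(a)}, then $\|Q^n_t-Q_t\|_{\beta,\var}\to0$ for every $t$, $\Delta(Q^n)\to\Delta(Q)$, and $\Gamma(Q^n)\to\Gamma(Q)$ for every $\Gamma$.
\end{lemma}

\begin{proof}
By Skorokhod's theorem we may assume that $(y^n,a^n,\ell^n)\to(y,a,\ell)$ almost surely. Since $\ell$ has no fixed discontinuities, $\ell^n_t\to\ell_t$ and $x^n_t\to x_t$ almost surely for each $t$. The claims follow from \eqref{metric}, {\bf (H)} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:well} for weak and strong solutions]
\mbox{}

\smallskip\noindent
({\bf Uniqueness}) Let $X,X'$ be weak solutions with initial law $\mu_0$ and marginals $\mu_t,\mu'_t$. Put $B(t,x):=b(t,x,\mu_t)$. Relative to $B$, the process $X$ has zero defect, and $X'$ has a defect bounded by $c_0\|\mu_t-\mu'_t\|_{\beta,\var}$. Theorem \ref{thm:stab}(i), with $s=0$ and $\zeta=\zeta'=1$, gives
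\[
\int_0^T\e^{-\lambda t}\|\mu_t-\mu'_t\|_{\beta,\var}\,\dif t\le\frac12\int_0^T\e^{-\lambda t}\|\mu_t-\mu'_t\|_{\beta,\var}\,\dif t.
\]
By continuity, $\mu_t=\mu'_t$ for all $t$. So both defects vanish.

Suppose that $(X_{t_0},\dots,X_{t_k})$ and $(X'_{t_0},\dots,X'_{t_k})$ have the same law, where $0=t_0<\dots<t_k<T$. Apply Theorem \ref{thm:stab}(i) with $s=t_k$, taking for $\zeta,\zeta'$ the same $[0,1]$-valued function of these two vectors. Then $m_t=0$ for all $t\ge t_k$, so the laws still agree when one more time is added. By induction, $X$ and $X'$ have the same law. The noise is a function of the solution, so at most one $Q$ satisfies (a)--(c).

If $\beta>1-\alpha/2$ and $X,X'$ share their basis, noise and initial value, Theorem \ref{thm:stab}(ii) gives $X=X'$.

\medskip\noindent
({\bf Weak existence}) Let $Q^h$ be the law of $(X_0,X^h-X_0-L,L)$, with $X^h$ given by \eqref{ES}. It satisfies (a) and (c). By {\bf (H)}, \eqref{metric} and \eqref{modulus},
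\begin{equation}\label{euler}
\E\big|b\big(t,X^h_{\pi_h(t)},\mu^h_{\pi_h(t)}\big)-b(t,X^h_t,\mu^h_t)\big|\le2c_0\varpi_{c_0}(h),
\end{equation}
so $\Delta(Q^h)\to0$ as $h\to0$. The family $(Q^h)$ is tight, because two of its marginals are fixed and $\mathbb A$ is compact. By Lemma \ref{lem:closed}, every limit point as $h\to0$ satisfies (a)--(c). Hence a weak solution exists. Denote its law on $\mathbb X$ by $Q^*$. By uniqueness $Q^h\to Q^*$, and therefore
\begin{equation}\label{weakEuler}
\|\mu^h_t-\mu_t\|_{\beta,\var}\to0\qquad\text{for every }t\in[0,T].
\end{equation}

\medskip\noindent
({\bf Strong existence}) Let $\beta>1-\alpha/2$, and construct all the $X^h$ from the prescribed $X_0$ and $L$. Relative to $B(t,x)=b(t,x,\mu_t)$, the defect $R^h$ of $X^h$ is bounded by $2c_0$. By \eqref{euler} and \eqref{weakEuler}, $\E|R^h_t|\to0$ for each $t$. By Theorem \ref{thm:stab}(ii), $X^h$ is Cauchy as $h\to0$. So there is a process $X$, adapted to the completed filtration of $(X_0,L)$, with
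\begin{equation}\label{strongEuler}
\E\sup_{t\le T}|X^h_t-X_t|^2\to0.
\end{equation}
By \eqref{weakEuler}, $X_t$ has law $\mu_t$. Letting $h\to0$ in
\[
X^h_t=X_0+\int_0^t\big(B(s,X^h_s)+R^h_s\big)\dif s+L_t
\]
shows that $X$ solves \eqref{MV}.
\end{proof}

\subsection{Martingale problems}

\begin{proof}[End of the proof of Theorem \ref{thm:well}]
By It\^o's formula, the law of a weak solution is a martingale solution. Conversely, let $\mathbb P$ be a martingale solution, and put
\[
b_t:=b(t,w_t,\mu_t),\qquad L_t:=w_t-w_0-\int_0^tb_s\,\dif s.
\]
Test with the real and imaginary parts of $\e^{i\xi\cdot x}\chi(x/n)$, where $\chi\in C^\infty_c$ equals $1$ near $0$. These functions are bounded in $C^1_b$, so we may let $n\to\infty$. We find that
\[
\e^{i\xi\cdot w_t}-\int_0^t\big(i\xi\cdot b_s-\psi(\xi)\big)\e^{i\xi\cdot w_s}\,\dif s
\]
is a martingale. Integration by parts then shows that $\exp\big(i\xi\cdot(w_0+L_t)+t\psi(\xi)\big)$ is a martingale. Hence, for $s<t$, the conditional expectation of $\e^{i\xi\cdot(L_t-L_s)}$ given the past at time $s$ equals $\e^{-(t-s)\psi(\xi)}$. So $(w,L)$ is a weak solution under $\mathbb P$, and $\mathbb P$ is unique.
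\end{proof}

\subsection{Application: Euler's approximations}

\begin{proof}[Proof of Theorem \ref{thm:app}, {\bf ii)} and {\bf iv)}]
Assertion {\bf ii)} is \eqref{weakEuler} in the weak case and \eqref{strongEuler} in the strong case. The exponent $p$ is immaterial here and below, since two processes with the same initial value and noise differ by at most $2c_0T$. Assertion {\bf iv)} is the same result for system \eqref{PS} in $\R^{Nd}$.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

In this section $b=K*\mu$.

\subsection{Propagation of chaos for the particle system}

\begin{proof}[Proof of Theorem \ref{thm:app}, {\bf i)}]
We may place the systems for all $N$ on one probability space. Consider the random measure
\[
Q^N:=\frac1N\sum_{j=1}^N\delta_{(X^{N,j}_0,\;X^{N,j}-X^{N,j}_0-L^j,\;L^j)}\in\cP(\mathbb X).
\]
Then $Q^N_t$ is the empirical measure of the particles at time $t$, and \eqref{PS} says that $\Delta(Q^N)=0$. Each $\Gamma(Q^N)$ is an average of $N$ terms which, given $\sF_s$, are independent, centered and bounded by $2$. So $\E|\Gamma(Q^N)|^2\le4/N$. The $y$-marginal of $Q^N$ tends to $\mu_0$ in probability, by a second moment computation using the hypothesis for $k=1,2$. The $\ell$-marginal tends to the law of $L$ in probability, by the law of large numbers.

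Every subsequence has a further subsequence along which these countably many convergences hold almost surely. Along it, $(Q^N)$ is almost surely tight, and by Lemma \ref{lem:closed} its only possible limit is $Q^*$. Hence $Q^N\to Q^*$ in probability. By the same lemma and bounded convergence,
\begin{equation}\label{chaos}
\E\|Q^N_t-\mu_t\|^2_{\beta,\var}\to0\qquad\text{for every }t\in[0,T].
\end{equation}
The particles are exchangeable, by uniqueness in law for \eqref{PS}. So for $\varphi_1,\dots,\varphi_k\in\bC^\beta$,
\[
\E\prod_{j=1}^k\varphi_j(X^{N,j}_t)=\E\prod_{j=1}^kQ^N_t(\varphi_j)+O(1/N)\longrightarrow\prod_{j=1}^k\mu_t(\varphi_j).
\]
This is the weak statement.

For the strong statement take $B(t,\cdot)=K*\mu_t$. Then $X^j$ has zero defect, and $X^{N,j}$ has a defect bounded by $c_0\|Q^N_t-\mu_t\|_{\beta,\var}$. Theorem \ref{thm:stab}(ii) and \eqref{chaos} complete the proof.
\end{proof}

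\subsection{Propagation of chaos for Euler's scheme}

\begin{proof}[Proof of Theorem \ref{thm:app}, {\bf iii)}]
Both schemes are explicit, so in the weak case too we may construct them from the same initial values and noises. By symmetry,
\[
e_N(t):=\E\sup_{s\le t}|X^{N,j,h}_s-X^{j,h}_s|
\]
does not depend on $j$. Let $t$ be a grid point. Replacing each $X^{N,i,h}_t$ by $X^{i,h}_t$ in the drift of the $j$-th particle costs at most $c_0(2e_N(t))^\beta$ in mean. Given $X^{j,h}_t$, the vectors $K(X^{j,h}_t-X^{i,h}_t)$, $i\ne j$, are i.i.d., bounded by $c_0$, and have mean $(K*\mu^h_t)(X^{j,h}_t)$. Therefore
\[
e_N(t+h)\le e_N(t)+hc_0\big((2e_N(t))^\beta+3N^{-1/2}\big).
\]
Since $e_N(0)=0$, finitely many steps give $e_N(T)\to0$. This proves both the weak and the strong statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMP20} P.-\'E. Chaudru de Raynal, S. Menozzi and E. Priola, Schauder estimates for drifted fractional operators in the supercritical case. \emph{J. Funct. Anal.} {\bf 278} (2020), 108425.

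\bibitem{CZZ21} Z.-Q. Chen, X. Zhang and G. Zhao, Supercritical SDEs driven by multiplicative stable-like L\'evy processes. \emph{Trans. Amer. Math. Soc.} {\bf 374} (2021), 7621--7655. See also arXiv:1709.04632.

\bibitem{DF13} A. Debussche and N. Fournier, Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} {\bf 264} (2013), 1757--1778.

\bibitem{DH24} C.-S. Deng and X. Huang, Well-posedness for McKean--Vlasov SDEs driven by multiplicative stable noises. arXiv:2401.11384.

\bibitem{FKM21} N. Frikha, V. Konakov and S. Menozzi, Well-posedness of some non-linear stable driven SDEs. \emph{Discrete Contin. Dyn. Syst.} {\bf 41} (2021), 849--898.

\bibitem{Ha25} Z. Hao, Strong and weak well-posedness of McKean--Vlasov SDEs driven by $\alpha$-stable processes under unified condition. arXiv:2508.01895.

\bibitem{HRW24} Z. Hao, C. Ren and M. Wu, Supercritical McKean--Vlasov SDE driven by cylindrical $\alpha$-stable process. arXiv:2410.18611.

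\bibitem{Ku19} A. Kulik, On weak uniqueness and distributional properties of a solution to an SDE with $\alpha$-stable noise. \emph{Stochastic Process. Appl.} {\bf 129} (2019), 473--506.

\bibitem{LZ26} Y. Li and G. Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case. arXiv:2608.09051.

\bibitem{Pr12} E. Priola, Pathwise uniqueness for singular SDEs driven by stable processes. \emph{Osaka J. Math.} {\bf 49} (2012), 421--447.

\bibitem{Si12} L. Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion. \emph{Indiana Univ. Math. J.} {\bf 61} (2012), 557--584.

\bibitem{Sim97} L. Simon, Schauder estimates by scaling. \emph{Calc. Var. Partial Differential Equations} {\bf 5} (1997), 391--407.

\bibitem{SX23} R. Song and L. Xie, Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients. \emph{J. Differential Equations} {\bf 362} (2023), 266--313.

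\bibitem{St70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Sz91} A.-S. Sznitman, Topics in propagation of chaos. \emph{Lecture Notes in Math.} {\bf 1464}, Springer, 1991, 165--251.

\bibitem{TTW74} H. Tanaka, M. Tsuchiya and S. Watanabe, Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.} {\bf 14} (1974), 73--92.

\bibitem{Zh19} X. Zhang, A discretized version of Krylov's estimate and its applications. \emph{Electron. J. Probab.} {\bf 24} (2019).

\bibitem{Zh21} G. Zhao, Regularity properties of jump diffusions with irregular coefficients. arXiv:1812.08001.

\bibitem{Zv74} A. K. Zvonkin, A transformation of the phase space of a diffusion process that will remove the drift. \emph{Mat. Sb.} {\bf 93} (1974), 129--149.

\end{thebibliography}

\end{document}
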